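\documentclass[12pt]{article}
\usepackage{amsmath, amsfonts, amssymb, amsthm}

\newtheorem{defn}{Definition}[section]
\newtheorem{theo}[defn]{Theorem}
\newtheorem{lemma}[defn]{Lemma}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{coro}[defn]{Corollary}

\newcommand{\F}{\mathbb{F}}

\title{A Short Proof of the Classification of\\
Exceptional Planar Monomials over $\F_p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of the theorem of Hernando, McGuire and Monserrat
on exceptional planar monomials, and of their full conjecture, which was first
proved by Leducq and Zieve. The tools are one double count and one auxiliary
polynomial in a single variable.
\end{abstract}

\section{Introduction}

Whether $x^t$ is planar over infinitely many finite fields of characteristic
$p$ is decided by the factors of
\[
g_t(x,y):=\frac{(x+1)^t-x^t-(y+1)^t+y^t}{x-y}\in\F_p[x,y].
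\]
We give a new proof of the following result. It contains Conjecture PN3 of
Hernando, McGuire and Monserrat \cite{HMM}, and is due to Leducq \cite{L} when
$t\equiv1\pmod p$ and to Zieve \cite{Z} otherwise.

\begin{theo}\label{main}
Let $p$ be a prime and let $t\geq3$. Then $g_t$ has an absolutely irreducible
factor defined over $\F_p$ if and only if neither of the following holds:
\begin{itemize}
\item[(E1)] $p$ is odd and $t=p^i+1$ with $i\geq1$;
\item[(E2)] $p=3$ and $t=(3^i+1)/2$ with $i\geq3$ odd.
\end{itemize}
\end{theo}

The main theorem of \cite{HMM} follows. To state it, write $e_d$ for the
multiplicative order of $p$ modulo $d$.

\begin{coro}[{\cite[Theorem 1.1]{HMM}}]\label{hmm}
Let $t\geq3$ be prime to $p$. Each of the conditions below implies that $g_t$
has an absolutely irreducible factor defined over $\F_p$.
\begin{itemize}
\item[(A)] $t\not\equiv1\pmod p$, and one of the following holds.
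\begin{itemize}
\item[(a)] $\gcd(p-1,t)\geq3$ or $\gcd(p-1,t-1)\geq2$.
\item[($\hat a$)] For some $m$ with $\gcd(p^m-1,t)\geq3$ or
$\gcd(p^m-1,t-1)\geq2$, the irreducible factors of $g_t$ over $\F_p$ stay
irreducible over $\F_{p^m}$ (for instance, $g_t$ is irreducible over
$\F_{p^m}$).
\item[(b)] The curve $g_t=0$ has fewer than $(t-2)^2/4$ singular points over
$\overline{\F}_p$.
\item[(c)] $t$ is even, and every $(t-1)$-th root of unity $s\neq1$ satisfies
$(s-1)^{t-1}\notin\F_p$ and $(s-1)^{(t-1)(p-1)}\neq-1$.
\item[(d)] $t$ is even and $t-1$ divides $p^{2e}+1$ for some $e\geq1$.
\item[(e)] $t-1$ is an odd prime and $e_{t-1}=(t-2)/2$.
\item[(f)] $\gcd(e_{t-1},e_t,e_d)=1$ for some divisor $d>2$ of $t$ or some
divisor $d>1$ of $t-1$.
\item[(g)] $g_t$ is irreducible over $\F_p$, and the numbers $e_d$, for $d>2$
dividing $t$ or $t-1$, have greatest common divisor $1$.
\end{itemize}
\item[(B)] $t=p^i\ell+1$ with $i\geq1$, $p\nmid\ell$ and $\ell>1$.
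\end{itemize}
\end{coro}

Part (B) covers both subcases (B.1) and (B.2) of \cite{HMM}. The requirement
$\ell>1$ is not printed in (B.2), but it is a standing assumption in
\cite[Section 4]{HMM}, and (E1) shows that it cannot be dropped.

Section \ref{background} recalls the problem and compares our argument with the
earlier ones. Section \ref{general} proves a counting lemma for the factors of
$F(x)-F(y)$, and Section \ref{critical} describes the critical points of the
polynomial $F$ to which we apply it. Case (B) is settled in Section \ref{caseB}
and Case (A) in Section \ref{caseA}, which ends with the deduction of
Corollary \ref{hmm}.

\section{Background and Motivation}\label{background}

\subsection{Planar monomials}

A function $f$ on a finite field is \emph{planar}, or \emph{perfect nonlinear},
if $x\mapsto f(x+a)-f(x)$ is bijective for each $a\neq0$. The notion goes back
to Dembowski and Ostrom \cite{DO}. In odd characteristic, $x^2$ and the
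monomials with exponents (E1) and (E2) are planar over infinitely many
extensions of $\F_p$; the family (E2) was found by Coulter and Matthews
\cite{CM}. If $p\nmid t$ and $g_t$ has an absolutely irreducible factor over
$\F_p$, then the Weil bound shows that $x^t$ is planar over only finitely many
extensions \cite[Section 2]{HMM}. So Theorem \ref{main} says that there are no
further examples with exponent prime to $p$.

\subsection{Earlier proofs}

Case (B) is treated in \cite{HMM} and \cite{L} by sorting the singular points
of $g_t$ into types, bounding intersection multiplicities for each type, and
contradicting Bezout's theorem separately in several ranges of the parameters.
The partial results of \cite{HMM} in Case (A) use Bezout's and Bertini's
theorems. Zieve \cite{Z} settles Case (A) completely and quotes \cite{L} for
Case (B). He starts from the classification of indecomposable exceptional
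polynomials of degree prime to $p$, which rests on the Weil bound, on theorems
of Burnside and Schur about permutation groups, and on a genus computation. He
then uses coefficient computations and Lucas's theorem to decide when the
polynomial in question is a function of a Dickson polynomial.

We need none of these results. Both cases follow from Lemma \ref{count}, which
says that if all factors of $F(x)-F(y)$ have small degree, then $F$ tends to
have many multiple roots in a single fibre.

Several ingredients are borrowed. The numbers $\delta_j$ of Lemma \ref{count}
are the distinguishing numbers that Babai \cite{B} introduced for coherent
configurations. Part (ii) of that lemma is the analogue for ramification of
their use as lower bounds for the minimal degree of a permutation group. The
symmetry in Lemma \ref{crit} underlies \cite[Proposition 8.4]{HMM}, where it is
used only in Case (A), and the multiplicities in Lemma \ref{wB} are computed in
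both \cite{HMM} and \cite{L}. Lemma \ref{aux} is a small instance of Stepanov's
method (compare \cite{GV}), and its auxiliary polynomial has the shape of
Sonin's function for a second order differential equation
\cite[Chapter VII]{Sz}. Centring $F$ to make it odd follows \cite{Z}. The link
with Dickson polynomials in Section \ref{dickson} is from \cite{CM,Z}, and the
resulting factorization into conics is classical.

\section{General Results on $F(x)-F(y)$}\label{general}

Put $k=\overline{\F}_p$. Let $F\in k[x]$ have degree $n\geq2$ and leading
coefficient $c$, and assume $F'\neq0$. Write
\begin{equation}\label{fact}
F(x)-F(y)=c\,h_0h_1\cdots h_r,\qquad h_0=x-y,
\end{equation}
with $h_j\in k[x,y]$ irreducible of total degree $m_j$. The leading form of
$h_j$ divides $x^n-y^n$, so both $x^{m_j}$ and $y^{m_j}$ occur in $h_j$. We
take $h_j$ monic in $x$. The $h_j$ are distinct, since a repeated factor would
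divide both $F'(x)$ and $F'(y)$. Note that
\begin{equation}\label{diag}
\sum_{j=1}^r m_j=n-1,\qquad c\prod_{j=1}^r h_j(x,x)=F'(x).
\end{equation}

\begin{defn}
For $\alpha\in k$, let $w(\alpha)$ be the number of multiple roots of
$F(x)-F(\alpha)$, each counted with its multiplicity.
\end{defn}

\begin{lemma}\label{count}
There are numbers $\delta_1,\dots,\delta_r\leq n$ with the following
properties.
\begin{itemize}
\item[(i)] $\sum_{j=1}^r m_j(m_j+\delta_j)=n^2-1$. In other words, the mean of
the numbers $m_j+\delta_j$, with weights $m_j$, is $n+1$.
\item[(ii)] If $j\geq1$ and $h_j(\alpha,\alpha)=0$ with $\alpha\in k$, then
$\delta_j\leq w(\alpha)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $a$ be transcendental over $k$, and let $\Omega$ be the set of roots of
$F(x)-F(a)$ in an algebraic closure of $k(a)$. These roots are transcendental
over $k$, so $F'$ vanishes at none of them and $|\Omega|=n$.

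Form a table with rows and columns indexed by $\Omega$, and put in position
$(b,z)$ the index $j$ for which $h_j(b,z)=0$. Substituting an element of
$\Omega$ for either variable in (\ref{fact}) gives a polynomial whose roots are
the elements of $\Omega$, all simple. Hence the entry is well defined, and
every row and every column contains $j$ exactly $m_j$ times.

Let $\delta(b)\leq n$ be the number of columns in which row $b$ differs from
row $a$. For $j\geq1$, let $\delta_j$ be the mean of $\delta(b)$ over the $m_j$
elements $b$ with $h_j(a,b)=0$.

(i) A column which has $j$ in row $a$ has $n-m_j$ entries different from $j$.
Counting the differences by rows and by columns, we get
\[
\sum_{j=1}^r m_j\delta_j=\sum_{b\in\Omega}\delta(b)
=\sum_{j=0}^r m_j(n-m_j)=n^2-1-\sum_{j=1}^r m_j^2 .
\]

(ii) Let $h_j(a,b)=0$. Then $k[a,b]\cong k[x,y]/(h_j)$, so there is a
$k$-algebra homomorphism $k[a,b]\to k$ sending both $a$ and $b$ to $\alpha$.
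Since $k[\Omega]$ is integral over $k[a,b]$ and $k$ is algebraically closed, it
extends to a homomorphism $k[\Omega]\to k$, written $z\mapsto\bar z$. We have
\[
F(y)-F(\alpha)=c\prod_{z\in\Omega}(y-\bar z),
\]
so $\bar z$ is a multiple root of this polynomial for exactly $w(\alpha)$
elements $z\in\Omega$. If rows $a$ and $b$ differ in column $z$, then two
different factors in (\ref{fact}) vanish at $(\alpha,\bar z)$, and so $\bar z$
is a multiple root. Therefore $\delta(b)\leq w(\alpha)$.
\end{proof}

\section{Analysis of Critical Points}\label{critical}

If $p\mid t$, then the numerator of $g_t$ is a $p$-th power, so $x-y$ divides
$g_t$. If $t$ is odd, then the numerator vanishes for $y=-x-1$, so $x+y+1$
divides $g_t$. The exponents (E1) and (E2) are even and prime to $p$, so
Theorem \ref{main} holds in both situations.

\medskip
\noindent\textbf{For the rest of the paper $t$ is even and prime to $p$. In
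particular $p$ is odd.}
\medskip

We apply Section \ref{general} to the odd polynomial
\[
F(x)=(x+1)^t-(x-1)^t,\qquad\text{of degree } n=t-1 .
\]
Since $F(2x+1)=2^t((x+1)^t-x^t)$, the absolutely irreducible factors of $g_t$
are, up to scalars, the $h_j(2x+1,2y+1)$ with $j\geq1$. So we must show that
the condition
\begin{equation}\tag{H}
\text{none of $h_1,\dots,h_r$ lies in $\F_p[x,y]$}
\end{equation}
holds exactly for (E1) and (E2). Raising coefficients to the $p$-th power
permutes $h_1,\dots,h_r$ and preserves degrees. Under (H) it fixes none of
them, and hence
\begin{equation}\label{half}
m_j\leq(n-1)/2\qquad(1\leq j\leq r).
\end{equation}

Write $n=q\ell$, where $q$ is a power of $p$ and $p\nmid\ell$. From now on
Case (A) means $q=1$ and Case (B) means $q>1$. With
$U=(x+1)^\ell-(x-1)^\ell$ and $V=(x+1)^\ell+(x-1)^\ell$ we have
\begin{equation}\label{UV}
F=xU^q+V^q,\qquad F'=tU^q .
\end{equation}
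The polynomial $U$ has degree $\ell-1$ and has $\ell-1$ distinct roots, namely
the $\beta$ for which $(\beta+1)/(\beta-1)$ is an $\ell$-th root of unity other
than $1$. We call them the \emph{critical points}. Let $\mu(\beta)$ be the
multiplicity of a critical point $\beta$ as a root of $F(x)-F(\beta)$. As $F'$
vanishes to order exactly $q$ at $\beta$,
\begin{equation}\label{mu}
2\leq\mu(\beta)\leq q+1 .
\end{equation}
We partition the critical points into \emph{classes} according to the value of
$F^2$, and we write $S(\alpha)$ for the class of $\alpha$.

\begin{lemma}\label{crit}
For each critical point $\alpha$ we have
$2w(\alpha)=\sum_{\beta\in S(\alpha)}\mu(\beta)$.
\end{lemma}

\begin{proof}
From $(\alpha+1)^n=(\alpha-1)^n$ we get
\begin{equation}\label{value}
F(\alpha)=2(\alpha+1)^n\neq0 .
\end{equation}
So $S(\alpha)$ is the disjoint union of the sets of multiple roots of
$F(x)-F(\alpha)$ and of $F(x)+F(\alpha)$. Since $F$ is odd, $x\mapsto-x$
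exchanges these two sets and preserves multiplicities.
\end{proof}

\subsection{Critical Points in Case (A)}

Here there are $n-1$ critical points, each with $\mu=2$. Thus
$w(\alpha)=|S(\alpha)|$.

\begin{lemma}\label{aux}
In Case (A), if some class $S$ has more than $2n/3$ elements, then $2t-1$ is a
power of $p$.
\end{lemma}

\begin{proof}
Both $(x+1)^t$ and $(x-1)^t$, and hence also $F$, solve the equation
\[
(x^2-1)Y''+ntY=2nxY'.
\]
Let $v^2$ be the value of $F^2$ on $S$, and put
\[
\Phi=(x^2-1)(F')^2+nt(F^2-v^2).
\]
Then $\deg\Phi\leq2n$ and
\[
\Phi'=2F'\bigl(xF'+(x^2-1)F''+ntF\bigr)=2(2t-1)\,x\,(F')^2 .
\]
Each point of $S$ is a zero of $\Phi$ and at least a double zero of $\Phi'$.
As $p\neq2$, it is at least a triple zero of $\Phi$. Since $3|S|>2n$, we
conclude that $\Phi=0$.

In particular $\Phi'=0$, so $t=1/2$ and $n=-1/2$ in $\F_p$. With $P=(x+1)^n$
and $M=(x-1)^n$ we obtain
\begin{align*}
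0=4\Phi&=(x^2-1)(P-M)^2-\bigl((x+1)P-(x-1)M\bigr)^2+v^2\\
&=v^2-2\bigl((x+1)^{2t-1}-(x-1)^{2t-1}\bigr).
\end{align*}
If $2t-1=p^is$ with $p\nmid s$, then the last bracket has degree $p^i(s-1)$.
Hence $s=1$.
\end{proof}

\subsection{Critical Points in Case (B)}

\begin{lemma}\label{wB}
In Case (B), every critical point $\alpha$ satisfies $w(\alpha)<n/2$.
\end{lemma}

\begin{proof}
Suppose $\mu(\beta)=q+1$. Then the coefficient of $u^q$ in $F(\beta+u)$
vanishes:
\[
\binom tq\bigl((\beta+1)^{t-q}-(\beta-1)^{t-q}\bigr)=0 .
\]
Here $\binom tq=\ell\neq0$ in $\F_p$, because $(1+u)^t=(1+u)(1+u^q)^\ell$. So
$\zeta=(\beta+1)/(\beta-1)$ satisfies $\zeta^{t-q}=1=\zeta^{t-1}$, which gives
$\zeta^{q-1}=1$. Thus fewer than $q$ critical points have $\mu=q+1$. By
Lemma \ref{crit} and (\ref{mu}), $2w(\alpha)<q(\ell-1)+q=n$.
\end{proof}

\section{Proof in Case (B)}\label{caseB}

Lemma \ref{count}(ii) says nothing about a factor that misses the diagonal, so
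we deal with these first.

\begin{lemma}\label{lines}
If $j\geq1$ and $h_j(x,x)$ is constant, then $m_j=1$.
\end{lemma}

\begin{proof}
By (\ref{UV}), the difference $F(x+u)-F(x)$ equals
\[
u\,U(x+u)^q+x\bigl(U(x+u)-U(x)\bigr)^q+\bigl(V(x+u)-V(x)\bigr)^q .
\]
Each of the three terms has degree at most $q(\ell-1)=\deg F'$ in $x$. By
(\ref{fact}) and (\ref{diag}),
\[
\sum_{j=1}^r\deg_x h_j(x+u,x)\leq\sum_{j=1}^r\deg h_j(x,x).
\]
The opposite inequality holds term by term, so corresponding terms are equal.
If $h_j(x,x)$ is constant, then $h_j$ is therefore a polynomial in $x-y$.
Being irreducible over $k$, it is linear.
\end{proof}

\begin{theo}\label{thB}
In Case (B), condition (H) holds if and only if $\ell=1$.
\end{theo}

\begin{proof}
If $\ell=1$, then $F=2(x^q+x)$. The factors $h_1,\dots,h_r$ are the
$x-y-\gamma$ with $\gamma^{q-1}=-1$, and no such $\gamma$ lies in $\F_p$.

Now let $\ell>1$, assume (H), and let $j\geq1$. If $h_j(x,x)$ has a root, then
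that root is a critical point by (\ref{diag}). Lemmas \ref{count}(ii) and
\ref{wB} give $\delta_j<n/2$, so $m_j+\delta_j<n$ by (\ref{half}). This happens
for at least one $j$, since $F'$ is not constant. For all other $j$, Lemma
\ref{lines} gives $m_j+\delta_j\leq n+1$. The weighted mean of the
$m_j+\delta_j$ is thus less than $n+1$, contradicting Lemma \ref{count}(i).
\end{proof}

\section{Proof in Case (A)}\label{caseA}

\begin{theo}\label{thA}
In Case (A), condition (H) implies that $2t-1$ is a power of $p$.
\end{theo}

\begin{proof}
By Lemma \ref{count}(i) there is a $j\geq1$ with $m_j+\delta_j\geq n+1$. Put
$m=m_j$, and let $h_{j'}\neq h_j$ be obtained by raising the coefficients of
$h_j$ to the $p$-th power. Since $F'$ has $n-1$ distinct roots, (\ref{diag})
shows that $h_j(x,x)h_{j'}(x,x)$ has $2m$ distinct roots, all of them critical
points. Each such root $\alpha$ satisfies
\[
|S(\alpha)|=w(\alpha)\geq n+1-m>(n-1)/2 .
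\]
For the roots of $h_j(x,x)$ this follows from Lemma \ref{count}(ii) and
(\ref{half}). The roots of $h_{j'}(x,x)$ are their $p$-th powers, and
$w(\alpha^p)=w(\alpha)$ because $F\in\F_p[x]$.

Only one class can contain more than half of the $n-1$ critical points. So all
$2m$ roots lie in one class $S$, and
\[
3|S|=|S|+2|S|\geq2m+2(n+1-m)>2n .
\]
Now apply Lemma \ref{aux}.
\end{proof}

\subsection{The exponents $(p^i+1)/2$}\label{dickson}

\begin{prop}\label{conics}
Suppose that $2t-1=p^i$. Then $h_1,\dots,h_r$ are the conics
\[
C_\zeta=(x-\zeta y)(x-\zeta^{-1}y)+\tfrac14(\zeta-\zeta^{-1})^2,
\qquad \zeta^n=1,\ \zeta\neq1,
\]
where $C_\zeta=C_{\zeta^{-1}}$. Condition (H) holds if and only if $p=3$.
\end{prop}

\begin{proof}
Put $X(u)=(u+u^{-1})/2$. Then $X(u)\pm1=(u\pm1)^2/(2u)$, so
\[
F(X(u))=\frac{(u+1)^{p^i+1}-(u-1)^{p^i+1}}{(2u)^t}=2^{-n}(u^n+u^{-n}).
\]
As $n$ is odd, $\zeta\neq\zeta^{-1}$, so $C_\zeta$ is a nondegenerate conic.
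Both $C_\zeta$ and $F(x)-F(y)$ vanish at all points $(X(u),X(\zeta u))$, so the
first divides the second. These $(n-1)/2$ distinct conics have total degree
$n-1$, so there are no other factors besides $h_0$.

The conic $C_\zeta$ lies in $\F_p[x,y]$ exactly when
$\zeta+\zeta^{-1}\in\F_p$, that is, when $\zeta^p=\zeta^{\pm1}$. If $p>3$, then
$\zeta=4$ qualifies, since $4^n=2^{p^i-1}=1$. If $p=3$, the condition forces
$\zeta^4=1$, which is impossible for $\zeta\neq1$ of odd order.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{thB}, the exponents in Case (B) satisfying (H) are those in
(E1). By Theorem \ref{thA} and Proposition \ref{conics}, those in Case (A) are
the even numbers $t=(3^i+1)/2\geq3$ with $p=3$. These are the exponents in
(E2).
\end{proof}

\subsection{The conditions of Hernando, McGuire and Monserrat}

\begin{proof}[Proof of Corollary \ref{hmm}]
We check that (E1) and (E2) satisfy none of the listed conditions. For (E1)
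this is clear. So let $p=3$, $t=(3^i+1)/2$ and $n=(3^i-1)/2$, with $i\geq3$
odd. Then $t\equiv2\pmod{12}$, which rules out (B) and (a).

We have $e_n\mid i$, $e_t\mid2i$ and $3^{i-1}<n<t$. Hence $e_n=i$ and
$\gcd(e_n,e_t)=i$. As $i$ is odd, $-1$ is not a power of $3$ modulo $n$, so (d)
fails. As $2i<t-2$, so does (e).

All $n$-th roots of unity lie in $\F_{3^i}$, and $z^n=\pm1$ for every
$z\in\F_{3^i}^*$. So (c) fails. The product of the conjugates of one $C_\zeta$
is defined over $\F_3$ and has degree at most $2i<t-2$, so (g) fails. The
critical points also lie in $\F_{3^i}$. By (\ref{value}) and the oddness of
$F$, half of them have $F=2$ and half have $F=-2$. Each ordered pair of
distinct critical points with the same value gives a singular point of $g_t$.
There are $(n-1)(n-3)/2\geq(n-1)^2/4$ such pairs, so (b) fails.

Finally, let $d>2$ divide $t$, or let $d>1$ divide $n$. Then $e_d\mid2i$. Also
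$d\nmid8$, so $e_d\nmid2$. Hence $\gcd(e_d,i)>1$, and (f) fails. If such a $d$
divides $3^m-1$, it follows that $\gcd(m,i)>1$. Then $\F_{3^m}\cap\F_{3^i}$
contains a square $\zeta\neq0,1$. It satisfies $\zeta^n=1$, and $C_\zeta$ is
defined over $\F_{3^m}$ but not over $\F_3$. So ($\hat a$) fails as well.
\end{proof}

\end{document}
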